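\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\Err}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title[Optimal propagation of chaos for the Motsch--Tadmor model]{The optimal rate of uniform-in-time propagation of chaos for the Motsch--Tadmor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rate of uniform-in-time propagation of chaos for the Motsch--Tadmor model, in the frame of the consensus velocity, is governed by the second eigenvalue $\sigma$ of the averaging operator of the limiting flock. For a smooth heavy-tailed influence function and every compactly supported datum of finite Fisher information, the Wasserstein error for $k\ge2$ out of $N$ agents is of order $k/N$ if $\sigma<1/2$, and equals $(k/N)^{1/(2\sigma)}N^{o(1)}$ otherwise. We also prove upper bounds with optimal exponents for rough data. The upper bounds hold for Lipschitz influence functions and, outside an exponentially unlikely event, for short-range ones whenever the kinetic solution forms a connected flock.
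\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the accuracy, over infinite times, of the kinetic approximation of the \emph{Motsch--Tadmor model} \cite{MT11},
\begin{equation}\label{eq:MT}
\dot X_i^N=V_i^N,\qquad
\dot V_i^N=\frac{\sum_{j}\varphi(|X_i^N-X_j^N|)\,(V_j^N-V_i^N)}{\sum_{j}\varphi(|X_i^N-X_j^N|)},\qquad i=1,\dots,N.
\end{equation}
Here $X_i^N,V_i^N\in\R^d$, and $\varphi\ge0$ is the influence function. Each agent relaxes at unit rate towards a local average of the velocities. The weights are not symmetric, so momentum is not conserved and the consensus velocity has no explicit formula.

Flocking for heavy-tailed $\varphi$ was proved in \cite{MT11,MT14} with the functional of Ha and Liu \cite{HL}. See \cite{HW} for non-compact kinetic data, \cite{HHKY} for stability of the time-discrete model, and \cite{Sh} for spectral gaps in alignment dynamics. For the symmetric Cucker--Smale model, uniform stability is due to Ha, Kim and Zhang \cite{HKZ}. Long-time propagation of chaos for that model was obtained by Nguyen and Shvydkoy \cite{NS} and by Gerber and Vaes \cite{GV}.

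The closest work is that of Kldiashvili, Rossi and Trussardi \cite{KRT}. For $0<m\le\varphi\le M$ and $C^1_{\mathrm c}$ data, they bound the $2$-Wasserstein error of the $k$-particle marginal by $C\sqrt{k/N}$, uniformly in time, each system being observed in the frame of its own consensus velocity. We take from them this formulation and the use of the reversible measure of the weights.

For diffusions, Lacker \cite{La} discovered that the rate $\sqrt{k/N}$ can be improved to $k/N$; see also \cite{LL,AL}. Those arguments rely on the noise. For deterministic dynamics with smooth forces, Duerinckx \cite{Du} obtained sharp correlation estimates in weak norms, with constants growing in time.

We remove the lower bound on $\varphi$ from the theorem of \cite{KRT} and determine the optimal exponent. Under the hypotheses of \cite{KRT}, the exponent $1/2$ for fixed $k$ can always be improved. On the other hand, the rate $k/N$ can fail for smooth data, even if $\varphi$ is uniformly positive.

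The heuristic reason is as follows. The kinetic density concentrates on a layer of thickness $e^{-t}$ in velocity. Sampling noise displaces this layer by $N^{-1/2}e^{-(1-\sigma)t}$, where $1-\sigma$ is the spectral gap of the limiting flock. The displacement averages out to first order only while it is smaller than the thickness. The two scales cross at the value $N^{-1/(2\sigma)}$.

Section \ref{sec2} states the results, and Section \ref{sec3} establishes the stability of a connected flock. The upper and lower bounds are proved in Sections \ref{sec4} and \ref{sec5}. Appendix \ref{app} contains the examples with rough data.

\section{Setting and main results}\label{sec2}

Throughout, $\varphi\ge0$ is bounded and Lipschitz, $\varphi(0)>0$, and $M:=\sup\varphi$. We write $\varphi(x)$ for $\varphi(|x|)$ and $z=(x,v)$. The initial datum $f$ is a probability measure on $\R^{2d}$ with compact support $K$. The agents start from independent points $z_1,\dots,z_N$ of law $f$, and $\mu^N:=\frac1N\sum_i\delta_{z_i}$. We denote by $\osc h$ the diameter of the range of a function $h$, and by $\W_p$ the $p$-Wasserstein distance for the Euclidean norm.

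For $\mu\in\mathcal P(K)$ and $Y\in C(K;\R^d)$, define a Markov operator on $C(K)$ by
\[
A[Y,\mu]h(z):=\frac{\int\varphi(Y(z)-Y(z'))\,h(z')\dd\mu(z')}{\int\varphi(Y(z)-Y(z'))\dd\mu(z')},
\]
provided the denominator is positive on $K$. The \emph{solution with datum $\mu$} is the solution $Z^\mu=(X^\mu,V^\mu)$ of the following differential equation in $C(K;\R^{2d})$:
\begin{equation}\label{eq:lag}
\dot X_t=V_t,\qquad \dot V_t=(A[X_t,\mu]-I)V_t,\qquad (X_0,V_0)(z)=z.
\end{equation}
Then $f_t:=(Z^f_t)_\#f$ solves the kinetic Motsch--Tadmor equation, and the curves $Z^{\mu^N}_t(z_i)$ solve \eqref{eq:MT}.

Suppose that $Z^f$ is global and \emph{flocks}, meaning that
\begin{equation}\label{eq:flock}
V^f_t\to\mathbf v_\infty\in\R^d,\qquad X^f_t-t\mathbf v_\infty\to X_\infty\qquad\text{uniformly on }K.
\end{equation}
Put $A:=A[X_\infty,f]$ and let $D(z)$ be its denominator. The operator $A$ is compact and self-adjoint on $L^2(Df)$. Let $\sigma\in[0,1]$ be its largest positive eigenvalue on the orthogonal complement of the constants, with $\sigma:=0$ if there is none. Our weakest assumption is
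\begin{equation}\label{F}
Z^f\text{ is global, satisfies \eqref{eq:flock}, and }\sigma<1.\tag{F}
\end{equation}
The quadratic form of $I-A$ is
\[
\tfrac12\iint\varphi(X_\infty(z)-X_\infty(z'))\,|h(z)-h(z')|^2\dd f(z)\dd f(z').
\]
So $\sigma<1$ says that the limiting flock does not split into two non-interacting parts.

Let $\varphi_*(r):=\min_{[0,r]}\varphi$, and let $D_X,D_V$ be the diameters of $K$ in position and in velocity. The classical flocking condition is
\begin{equation}\label{H}
M D_V<\int_{D_X}^\infty\varphi_*(r)\dd r.\tag{H}
\end{equation}
It holds for all data if $\varphi_*$ is not integrable, for instance if $\varphi\ge m>0$ or if $\varphi(r)=(1+r^2)^{-s/2}$ with $0\le s\le1$.

We recall its consequences \cite{HL,MT14}. The kernel of $A[X,\mu]$ with respect to $\mu$ is at least $\varphi_*(\osc X)/M$. Hence $M\frac{\mathrm d}{\mathrm dt}\osc V\le-\varphi_*(\osc X)\osc V$, and $M\osc V+\int_0^{\osc X}\varphi_*$ is non-increasing. It follows that there is $D_*$ with $\varphi_*(D_*)>0$ such that
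\begin{equation}\label{eq:apriori}
\osc X^\mu_t\le D_*,\qquad|\dot V^\mu_t|\le\osc V_t^\mu\le D_Ve^{-\varphi_*(D_*)t/M}\qquad\text{for all }\mu\in\mathcal P(K).
\end{equation}
Thus \eqref{H} implies \eqref{F}, and every particle configuration in $K^N$ has a consensus velocity $\mathbf V^N_\infty$.

As in \cite{KRT}, set $\widetilde Z_i(t):=(X_i^N(t)-t\mathbf V^N_\infty,V_i^N(t)-\mathbf V_\infty^N)$. Let $\widetilde F^N_{k,t}$ be the law of $(\widetilde Z_i(t))_{i\le k}$, and let $\widetilde f_t$ be the image of $f_t$ under $(x,v)\mapsto(x-t\mathbf v_\infty,v-\mathbf v_\infty)$. We study
\[
\Err_{k,N}:=\sup_{t\ge0}\W_2\big(\widetilde F^N_{k,t},\widetilde f_t^{\otimes k}\big).
\]

For $\theta\in(0,1]$, we call $f$ \emph{$\theta$-regular} if it has a density satisfying
\[
\big\|\sqrt{f}(\cdot+y)-\sqrt f\big\|_{L^2}\le C|y|^\theta\qquad\text{for all }y\in\R^{2d}.
\]
Every measure is called $0$-regular. The case $\theta=1$ means finite Fisher information. It includes $C^2_{\mathrm c}$ densities, whose square roots are Lipschitz. Densities in $C^1_{\mathrm c}$ or $BV$ are $\frac12$-regular, because $|\sqrt a-\sqrt b|^2\le|a-b|$.

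\begin{theorem}[Upper bound]\label{thm1}
Let $f$ be $\theta$-regular, with $\theta\in[0,1]$.
\begin{enumerate}
\item Assume \eqref{H}. For every $\beta\in[0,1]$ with $\beta\theta\sigma<1-\sigma$ there is $C$ such that
\begin{equation}\label{eq:main}
\Err_{k,N}\le C\sqrt{\frac kN}\;\min\Big\{1,\frac{k}{N^\theta}\Big\}^{\beta/2},\qquad1\le k\le N.
\end{equation}
\item Assume only \eqref{F}. There are permutation-invariant events $G_N$, with $\PP(G_N^c)\le Ce^{-cN}$, on which the particle system flocks. For large $N$, \eqref{eq:main} holds for the marginals conditioned on $G_N$.
\end{enumerate}
\end{theorem}

For $\theta=1$ this gives $\Err_{k,N}\le C(k/N)^\gamma$ whenever $\gamma\le1$ and $\gamma<1/(2\sigma)$. Our second theorem shows that these thresholds are exact for each individual datum.

\begin{theorem}[Lower bound]\label{thm2}
Assume \eqref{H}, let $f$ be $1$-regular, and let $x\mapsto\varphi(|x|)$ be smooth.
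\begin{enumerate}
\item There is $c>0$ such that $\Err_{k,N}\ge c\,k/N$ for large $N$ and $2\le k\le N$.
\item If $\sigma>0$ and $\varepsilon>0$, then $\Err_{k,N}\ge N^{-\varepsilon}(k/N)^{1/(2\sigma)}$ for large $N$ and $1\le k\le N$.
\end{enumerate}
Consequently, as $N\to\infty$ and uniformly in $2\le k\le N$,
\[
\Err_{k,N}\asymp\frac kN\quad\text{if }\sigma<\tfrac12,\qquad\qquad
\Err_{k,N}=\Big(\frac kN\Big)^{\frac1{2\sigma}}N^{o(1)}\quad\text{if }\sigma\ge\tfrac12 .
\]
\end{theorem}

The dependence on the regularity is also optimal.

\begin{proposition}[Rough data]\label{prop}
For each $\sigma_0\in[0,1)$ there is a smooth $\varphi$, with $\inf\varphi/\sup\varphi=(1-\sigma_0)/(1+\sigma_0)$, that admits the following data, all with $\sigma=\sigma_0$:
\begin{enumerate}
\item a datum in $C_{\mathrm c}^\infty$;
\item for each $\theta\in[0,1)$, a $\theta$-regular datum with $\Err_{k,N}\ge c\sqrt k\,N^{-(1+\theta)/2}$ for large $N$ and all $k\le N$;
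\item a datum in $C^1_{\mathrm c}$ with $\Err_{1,N}\ge cN^{-3/4}(\log N)^{-3/2}$ for infinitely many $N$.
\end{enumerate}
\end{proposition}

For fixed $k$, the optimal exponent of $1/N$ in the class with parameters $(\theta,\sigma)$ is therefore $\min\{\frac{1+\theta}2,\frac1{2\sigma}\}$. We do not determine the factor $N^{o(1)}$ in Theorem \ref{thm2}. Our constants depend on $\varphi$ and $f$ and, unlike those of \cite{KRT}, are not explicit.

Part (1) of the next corollary has exactly the hypotheses of the main theorem of \cite{KRT}.

\begin{corollary}[Uniformly positive interactions]
Assume $0<m\le\varphi\le M$, and let $\gamma<\frac{M+m}{2(M-m)}\in(\frac12,\infty]$.
\begin{enumerate}
\item If $f\in C^1_{\mathrm c}$ and $\gamma\le\frac34$, then $\Err_{k,N}\le Ck\,N^{-\gamma}$.
\item If $f\in C^2_{\mathrm c}$ and $\gamma\le1$, then $\Err_{k,N}\le C(k/N)^\gamma$. In particular, the rate $k/N$ holds if $M<3m$.
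\end{enumerate}
None of the thresholds $\frac{M+m}{2(M-m)}$, $\frac34$ and $1$ can be increased.
\end{corollary}

\begin{proof}
We use Hopf's inequality \cite{Ho}, whose proof is short. If $f(S)=p=1-q$, then
\[
\osc(A\mathbf 1_S)\le\frac{Mp}{Mp+mq}-\frac{mp}{mp+Mq}=\frac{pq(M^2-m^2)}{(Mp+mq)(mp+Mq)}\le\frac{M-m}{M+m}.
\]
Integrating over level sets gives $\osc(Ah)\le\frac{M-m}{M+m}\osc h$, so $\sigma\le\frac{M-m}{M+m}$. Now apply Theorem \ref{thm1} with $\theta=\frac12$ and $\theta=1$. Optimality follows from Proposition \ref{prop} and Theorem \ref{thm2}.
\end{proof}

\section{Stability of a connected flock}\label{sec3}

Assume \eqref{F}. By Galilean invariance we take $\mathbf v_\infty=0$. Fix $0<\lambda<\lambda_1<1-\sigma$. Constants may depend on these numbers, but never on $t$, $k$ or $N$.

The function $\int\varphi(X^f_t(z)-X^f_t(z'))\dd f(z')$ is continuous on $[0,\infty]\times K$. It is positive there, since $\varphi(0)>0$ and $K=\supp f$. Let $2\kappa$ be its minimum. Choose a smooth function $\Theta$ on $[0,\infty)$ with $\Theta(s)=1/s$ for $s\ge\kappa$, and set
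\[
J[g](x):=\int\varphi(x-x')\,v'\dd g(z'),\quad R[g](x):=\int\varphi(x-x')\dd g(z'),\quad U[g]:=J[g]\,\Theta(R[g]).
\]
Wherever $R[g]\ge\kappa$, the Motsch--Tadmor force is $U[g](x)-v$. If $g,g'$ are probability measures supported in $\{|v|\le a\}$ and $\Pi$ is a coupling of them, then
\begin{equation}\label{eq:U}
\begin{gathered}
|U[g]|+\Lip U[g]\le Ca,\qquad |U[g]-U[g']|\le Ca\|g-g'\|_{\mathrm{TV}},\\
|U[g]-U[g']|\le C\int\big(|v-v'|+a|x-x'|\big)\dd\Pi .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:gap}
There is $\delta_1>0$ such that, for every $\mu$ in
\[
\mathcal U:=\{\mu\in\mathcal P(K):\W_1(\mu,f)\le\delta_1\},
\]
the solution $Z^\mu$ is global, its denominators are at least $\kappa$, and $|V^\mu_t-c^\mu|\le Ce^{-\lambda_1t}$ for some $c^\mu\in\R^d$. Moreover, every solution of $\dot h=(A[X^\mu_t,\mu]-I)h$ satisfies
\begin{equation}\label{eq:gap}
\osc h_t\le Ce^{-\lambda_1(t-s)}\osc h_s,\qquad0\le s\le t.
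\end{equation}
\end{lemma}

\begin{proof}
We first prove a contraction estimate near the limiting flock. It suffices to treat scalar $h$. Fix $\sigma_1\in(\sigma,1-\lambda_1)$. The operator $A$ is compact on $C(K)$ and preserves $\{h:\int hD\dd f=0\}$. Its nonzero spectrum on this subspace consists of eigenvalues, which are real and at most $\sigma$. The spectral radius formula gives $\osc(e^{sA}h)\le Ce^{\sigma_1s}\osc h$.

Put $A_\mu:=A[X_\infty,\mu]$. We argue by collective compactness, as in \cite{An}. As $\W_1(\mu,f)\to0$, the contractions $A_\mu$ converge strongly to $A$, and the functions $A_\mu h$ with $\|h\|_\infty\le1$ stay in a fixed compact subset of $C(K)$. Hence $\|(e^{sA_\mu}-e^{sA})A_\mu\|\to0$, locally uniformly in $s$. From $e^{\tau A_\mu}=I+\int_0^\tau e^{sA_\mu}A_\mu\dd s$ we obtain, for fixed $\tau$,
\[
\osc\big(e^{\tau(A_\mu-I)}h\big)\le e^{-\tau}\big(1+Ce^{\sigma_1\tau}+o(1)\big)\osc h,
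\]
with $C$ independent of $\tau$. Fix $\tau$ with $e^{-\tau}(1+Ce^{\sigma_1\tau})\le\frac12e^{-\lambda_1\tau}$. For $Y$ near $X_\infty$ modulo constants, $\|A[Y,\mu]-A_\mu\|\le C\osc(Y-X_\infty)$. So there is $\delta_0>0$ with the following property. If $\W_1(\mu,f)\le\delta_0$ and $\osc(Y_t-X_\infty)\le\delta_0$ on $[s,s+\tau]$, then the denominators are at least $\kappa$, and solutions of $\dot h=(A[Y_t,\mu]-I)h$ satisfy
\begin{equation}\label{eq:block}
\osc h_{s+\tau}\le e^{-\lambda_1\tau}\osc h_s.
\end{equation}
In any case $\osc h_t$ is non-increasing, because the operators are Markov.

Define $\eta$ by $2\eta(1+e^{\lambda_1\tau}/\lambda_1)=\delta_0/2$, and choose $T$ with $\osc(X^f_T-X_\infty)+\osc V^f_T\le\eta$. By \eqref{eq:U} and Gr\"onwall's lemma, the equation with force $U[(Z_t)_\#\mu](x)-v$ is well posed on $[0,T]$, and its flow depends continuously on $\mu$, as in \cite{Do}. For $\delta_1\le\delta_0$ small and $\mu\in\mathcal U$, its denominators thus stay above $\kappa$ on $[0,T]$. It therefore solves \eqref{eq:lag}, and $\osc(X^\mu_T-X_\infty)+\osc V^\mu_T\le2\eta$.

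After time $T$, as long as $\osc(X^\mu_t-X_\infty)\le\delta_0$, \eqref{eq:block} gives $\osc V_t^\mu\le2\eta e^{\lambda_1\tau}e^{-\lambda_1(t-T)}$. This implies $\osc(X^\mu_t-X_\infty)\le\delta_0/2$. By continuity these bounds hold for all $t\ge T$, and \eqref{eq:gap} follows. Finally, $|\dot V^\mu|\le\osc V^\mu$ gives the convergence to a constant $c^\mu$.
\end{proof}

For $\mu\in\mathcal U$ put $\widetilde Z^\mu_t:=(X_t^\mu-tc^\mu,V^\mu_t-c^\mu)$ and $u^\mu(t):=U[(\widetilde Z_t^\mu)_\#\mu]$. Call a pair $(w,c)$, consisting of a continuous vector field and a vector, \emph{admissible} if
\[
|c|\le L,\qquad|w(t,\cdot)|+\Lip w(t,\cdot)\le Le^{-\lambda_1t}.
\]
We fix $L$ so that all pairs $(u^\mu,c^\mu)$ with $\mu\in\mathcal U$ are admissible. Averages of admissible pairs are admissible. Let $Z^{w,c}_t(x,v)$ solve
\begin{equation}\label{eq:test}
\dot X=V,\qquad\dot V=w(t,X)-V,\qquad(X,V)(0)=(x,v-c).
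\end{equation}
Then $\widetilde Z^\mu=Z^{u^\mu,c^\mu}$ on $K$. For starting points within distance $1$ of $K$ we have $|V^{w,c}_t|\le Ce^{-\lambda_1t}$, so $X^{w,c}_t$ stays in a fixed ball $B$. For functions of $x$, we write $\|\cdot\|_B$ for the supremum over $B$.

\begin{lemma}\label{lem:flow}
Let $(w,c)$ and $(w',c')$ be admissible.
\begin{enumerate}
\item Let $\delta Z=(\delta X,\delta V)$ be the difference between a trajectory with force $w(t,x)-v+\mathsf e(t)$ and a trajectory with force $w(t,x)-v$. Then
\[
|\delta Z(t)|\le C|\delta Z(0)|+C\int_0^t|\mathsf e|,\qquad
|\delta V(t)|\le Ce^{-\lambda_1t}|\delta Z(0)|+C\int_0^te^{-\lambda_1(t-s)}|\mathsf e(s)|\dd s.
\]
\item If $f$ is $\theta$-regular with $\theta>0$, the densities $g_t=(Z^{w,c}_t)_\#f$ and $g'_t=(Z_t^{w',c'})_\#f$ satisfy
\[
\big\|\sqrt{g_t}-\sqrt{g_t'}\big\|_{L^2}\le C\eta_t^\theta,\qquad\eta_t:=|c-c'|+\int_0^te^s\|w(s)-w'(s)\|_B\dd s.
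\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n:=|\delta X+\delta V|+|\delta V|$. We have $(\delta X+\delta V)'=F$ and $\delta V'=-\delta V+F$, where $|F|\le Le^{-\lambda_1t}n+|\mathsf e|$. Hence
\begin{equation}\label{eq:n}
-n-2|F|\le n'\le2|F|.
\end{equation}
Gr\"onwall's lemma gives the first bound, and variation of constants gives the second.

(2) By the lower bound in \eqref{eq:n} with $\mathsf e=0$, the inverse of $Z^{w,c}_t$ is $Ce^t$-Lipschitz. The Jacobian determinant of $Z_t^{w,c}$ is $e^{-dt}$. So $S_t\psi:=e^{dt/2}\psi\circ(Z^{w,c}_t)^{-1}$ is unitary on $L^2$, maps $\sqrt f$ to $\sqrt{g_t}$, and satisfies $\|\nabla S_t\psi\|_{L^2}\le Ce^t\|\nabla\psi\|_{L^2}$. Define $S'_t$ likewise.

Let $\psi$ be smooth and supported within distance $1$ of $K$. Then $S_t\psi$ solves
\[
\big(\partial_t+v\cdot\nabla_x+(w-v)\cdot\nabla_v-\tfrac d2\big)S_t\psi=0,
\]
and $S_t'\psi$ solves the same equation with source $(w-w')\cdot\nabla_vS'_t\psi$. Duhamel's formula gives $\|(S_t-S_t')\psi\|_{L^2}\le C\eta_t\|\nabla\psi\|_{L^2}$. We may assume $0<\eta_t\le1$. Take for $\psi$ the mollification of $\sqrt f$ at scale $\eta_t$. Then $\|\psi-\sqrt f\|_{L^2}\le C\eta_t^\theta$ and $\|\nabla\psi\|_{L^2}\le C\eta_t^{\theta-1}$, which proves the claim.
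\end{proof}

The next lemma says that an almost self-consistent field is close to the true one.

\begin{lemma}\label{lem:stab}
Let $\mu\in\mathcal U$, let $(w,c)$ be admissible, and let $0<\alpha<\lambda_1$. Put
\[
r(t):=\big\|w(t)-U[(Z_t^{w,c})_\#\mu]\big\|_B,\qquad\mathcal I:=\int_0^\infty e^{\alpha t}r(t)\dd t,
\]
and $(\delta X,\delta V):=Z^{w,c}-\widetilde Z^\mu$. Then, on $K$,
\[
|c-c^\mu|+|\delta X_t|+e^{\alpha t}|\delta V_t|\le C\mathcal I,\qquad
\|w(t)-u^\mu(t)\|_B\le r(t)+C\mathcal Ie^{-\alpha t}.
\]
\end{lemma}

\begin{proof}
For $Y=\widetilde X_t^\mu$, the kernel $\varphi(Y(z)-Y(z'))\,\Theta\big(\int\varphi(Y(z)-Y)\dd\mu\big)$ is that of $A[X_t^\mu,\mu]$. It changes by at most $C\osc\delta X_t$ when $Y$ is replaced by $X_t^{w,c}$. Since $|V_t^{w,c}|\le Ce^{-\lambda_1t}$,
\[
\delta\dot V=(A[X^\mu_t,\mu]-I)\delta V+\mathsf S_t,\qquad\|\mathsf S_t\|_\infty\le r(t)+Ce^{-\lambda_1t}\osc\delta X_t.
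\]
Initially $\delta X$ vanishes and $\delta V$ is constant. By \eqref{eq:gap},
\[
\osc\delta V_t\le C\int_0^te^{-\lambda_1(t-s)}\|\mathsf S_s\|_\infty\dd s,\qquad\osc\delta X_t\le C\int_0^t\|\mathsf S_s\|_\infty\dd s.
\]
Gr\"onwall's lemma gives $\osc\delta X_t\le C\mathcal I$. Hence $\int_0^\infty e^{\alpha t}(\|\mathsf S_t\|_\infty+\osc\delta V_t)\dd t\le C\mathcal I$.

Now $|\delta\dot V|\le\osc\delta V+\|\mathsf S\|_\infty$, and $\delta V_t\to0$ as $t\to\infty$. Integrating backwards from infinity gives $|\delta V_t|\le C\mathcal Ie^{-\alpha t}$. This also bounds $c^\mu-c=\delta V_0$ and $\delta X_t$. The estimate on the fields follows from \eqref{eq:U}.
\end{proof}

Take $(w,c)=(u^\nu,c^\nu)$ with $\nu\in\mathcal U$. Lemma \ref{lem:flow}(1) and \eqref{eq:U} give $r(t)\le Ce^{-\lambda_1t}\W_1(\mu,\nu)$. Therefore, on $K$,
\begin{equation}\label{eq:lip}
|c^\mu-c^\nu|+|\widetilde X_t^\mu-\widetilde X_t^\nu|+e^{\lambda t}\big(|\widetilde V^\mu_t-\widetilde V_t^\nu|+\|u^\mu(t)-u^\nu(t)\|_B\big)\le C\,\W_1(\mu,\nu).
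\end{equation}

\section{The upper bound: proof of Theorem \ref{thm1}}\label{sec4}

We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. Suppose that a function $\Phi$ of $n$ independent variables changes by at most $b$ when one variable is changed. The Efron--Stein and McDiarmid inequalities \cite{BLM} then give
\[
\operatorname{Var}\Phi\le nb^2,\qquad\PP(\Phi-\E\Phi>s)\le e^{-2s^2/(nb^2)}.
\]
Resampling of the initial data is also the basis of \cite{Du}.

\subsection{Step 1: Localization and the Monte Carlo rate}
Partitioning $K$ into cubes of side $N^{-1/(2d+2)}$ shows that
\begin{equation}\label{eq:W1}
\E\,\W_1(\mu^N,f)\le CN^{-1/(2d+2)}.
\end{equation}
By McDiarmid's inequality, $\W_1(\mu^N,f)$ exceeds any fixed positive number with exponentially small probability. Define
\[
G_N:=\{\mu^N\in\mathcal U\},\qquad\hat\mu:=f+\min\Big\{1,\frac{\delta_1}{\W_1(\mu^N,f)}\Big\}(\mu^N-f).
\]
Then $\hat\mu$ always belongs to $\mathcal U$, and $\hat\mu=\mu^N$ on $G_N$. Changing one $z_j$ changes $\hat\mu$ by at most $C/N$ in total variation, hence also in $\W_1$.

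Put $(u^N,c^N):=(u^{\hat\mu},c^{\hat\mu})$, and let $P_t^k$ be the law of $(\widetilde Z_t^{\hat\mu}(z_i))_{i\le k}$. These trajectories are uniformly bounded and coincide with the $\widetilde Z_i(t)$ on $G_N$. Under \eqref{H}, the $\widetilde Z_i(t)$ are also uniformly bounded on $G_N^c$, by \eqref{eq:apriori}. In both parts of the theorem, the law to be estimated is therefore within $\W_2$-distance $C\sqrt k\,e^{-cN}$ of $P^k_t$. It suffices to bound $\W_2(P_t^k,\widetilde f_t^{\otimes k})$.

Apply Lemma \ref{lem:stab} with $\mu=\hat\mu$, $(w,c)=(u^f,0)$ and $\alpha=\lambda$. Then
\[
r(t)\le C\|J[(Z^f_t)_\#(\mu^N-f)]\|_B+Ce^{-\lambda_1t}\|R[(Z_t^f)_\#(\mu^N-f)]\|_B.
\]
Up to the factor $Ce^{-\lambda_1t}$, both terms are suprema of functions
\[
\zeta(x)=\int\varphi(x-X^f_t(z))\,h(z)\dd(\mu^N-f)(z),
\]
with $h$ deterministic and $|h|\le1$. For almost every $x$, both $\zeta(x)$ and $\nabla\zeta(x)$ are averages of bounded, centred, independent variables. Hence $\E\|\zeta\|^p_{W^{1,p}(B)}\le C_pN^{-p/2}$ for $p\ge2$. Morrey's inequality with $p>\max\{d,4\}$ gives $\|r(t)\|_4\le Ce^{-\lambda_1t}N^{-1/2}$, and so
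\begin{equation}\label{eq:MC}
\|c^N\|_4+e^{\lambda t}\big\|\,\|u^N(t)-u^f(t)\|_B\big\|_4\le CN^{-1/2}.
\end{equation}
Lemma \ref{lem:flow}(1) now yields $\W_2(P^k_t,\widetilde f_t^{\otimes k})\le C\sqrt{k/N}$.

It remains to prove the bound $C\Delta_k$ when $\beta,\theta>0$, where
\[
\Delta_k:=\sqrt{k/N}\,(k/N^\theta)^{\beta/2}\ge\max\{k/N,\sqrt k\,\Delta_1\}.
\]
Since $\beta\theta\sigma<1-\sigma$, we may take $\lambda$ so close to $1-\sigma$ that
\[
\alpha:=\lambda-\beta\theta(1-\lambda)>0.
\]
Let $\mathsf W_t\ge\W_2$ be the quadratic transport distance with cost $|x-x'|^2+e^{2\alpha t}|v-v'|^2$.

\subsection{Step 2: Decoupling the first $k$ agents from the field}
Let $\mathcal G$ be the $\sigma$-field generated by $z_{k+1},\dots,z_N$, and set
\[
(w,c):=\E[(u^N,c^N)\mid\mathcal G],\qquad(\bar w,\bar c):=\E(u^N,c^N).
\]
Let $Q_t^k$ be the law of $(Z^{w,c}_t(z_i))_{i\le k}$, and let $\bar g_t:=(Z^{\bar w,\bar c}_t)_\#f$. Note that $\bar g_t$ does not depend on $k$.

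By \eqref{eq:lip}, changing one $z_j$ changes $u^N(t)$ by at most $Ce^{-\lambda t}/N$ on $B$. Fix $i\le k$ and condition on $\mathcal G$ and $z_i$. This fixes the point $x=X_t^{w,c}(z_i)$. The conditional variance of $u^N(t,x)$ is at most $Cke^{-2\lambda t}/N^2$, and its conditional mean is within $Ce^{-\lambda t}/N$ of $w(t,x)$. The same reasoning applies to $c^N$, so
\[
\|c^N-c\|_2+e^{\lambda t}\big\|(u^N-w)(t,X_t^{w,c}(z_i))\big\|_2\le C\sqrt k/N.
\]
Applying Lemma \ref{lem:flow}(1) with the field $u^N$ and summing the squares over $i\le k$, we obtain
\begin{equation}\label{eq:cavity}
\mathsf W_t(P_t^k,Q_t^k)\le Ck/N.
\end{equation}

\subsection{Step 3: Averaging over the random field}
We claim that
\begin{equation}\label{eq:average}
\mathsf W_t(Q^k_t,\bar g_t^{\otimes k})\le C\Delta_k.
\end{equation}
As in \cite{La}, we use the fact that a marginal feels only the conditional expectation of the force. Here we control that expectation by a Hellinger distance.

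To treat the shift $c$ as a force, extend the flow to $t\in[-1,0]$ by $Z_t^{w,c}(x,v):=(x,v-(1+t)c)$, and do the same for $(\bar w,\bar c)$. Put $\xi(t,x):=\bar c-c$ for $t<0$ and $\xi:=w-\bar w$ for $t\ge0$. Then $\E\xi(t,x)=0$ for each $(t,x)$. By \eqref{eq:MC} and Jensen's inequality,
\begin{equation}\label{eq:xi}
\big\|\,\|\xi(t)\|_B\big\|_4\le CN^{-1/2}e^{-\lambda t}.
\end{equation}

Given $\mathcal G$, the $k$ points are independent with density $g_t=(Z_t^{w,c})_\#f$. On $\R^{2dk}$ define
\[
\Psi:=\sqrt{g_t^{\otimes k}},\qquad\bar\Psi:=\sqrt{\bar g_t^{\otimes k}},\qquad\Lambda:=(\E\Psi^2)^{1/2},\qquad\Xi:=(\xi(t,x_i))_{i\le k}.
\]
The law $Q^k_t$ has density $\Lambda^2$. It solves the same continuity equation as $\bar g_t^{\otimes k}$, with the same value at $t=-1$, except for the additional force
\[
\mathsf e:=\E[\Xi\Psi^2]/\Lambda^2 .
\]
Since $\E\Xi=0$, we have $\E[\Xi\Psi^2]=\E[\Xi(\Psi-\Lambda)(\Psi+\Lambda)]$. By Cauchy--Schwarz,
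\[
|\mathsf e|^2\Lambda^2\le4\,\E\big[|\Xi|^2(\Psi-\Lambda)^2\big].
\]
Moreover $|\Lambda-\bar\Psi|^2\le\E(\Psi-\bar\Psi)^2$, by the triangle inequality in $L^2(\PP)$. With $\mathsf H:=\|\Psi-\bar\Psi\|_{L^2}$, integration gives
\begin{equation}\label{eq:e}
\int|\mathsf e|^2\dd Q_t^k\le8k\Big(\E\big[\|\xi\|_B^2\mathsf H^2\big]+\E\|\xi\|_B^2\;\E\mathsf H^2\Big)\le16k\,\big\|\,\|\xi\|_B\big\|_4^2\,\|\mathsf H\|_4^2 .
\end{equation}

The squared Hellinger distance is subadditive on products, so $\mathsf H^2\le\min\{2,k\|\sqrt{g_t}-\sqrt{\bar g_t}\|_{L^2}^2\}$. Lemma \ref{lem:flow}(2) then gives $\mathsf H\le C(\sqrt k\,\eta_t^\theta)^\beta$. For $t<0$ this holds with $\eta_t=|c-\bar c|$, directly by $\theta$-regularity. By \eqref{eq:xi}, $\|\eta_t\|_4\le CN^{-1/2}e^{(1-\lambda)t}$. Substituting in \eqref{eq:e}, we find
\begin{equation}\label{eq:e2}
\|\mathsf e(t)\|_{L^2(Q_t^k)}\le C\Delta_k\,e^{-\alpha t}.
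\end{equation}

We now use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that, on a finite time interval, a narrowly continuous probability solution of a continuity equation with square-integrable velocity field is the family of time marginals of a random integral curve of that field. Take such a curve for $Q^k$. Couple it with the trajectory without the force $\mathsf e$ that starts from the same point at $t=-1$; this trajectory has marginals $\bar g_t^{\otimes k}$. At $t=0$ the two differ by at most $C\Delta_k$ in $L^2$. Lemma \ref{lem:flow}(1), \eqref{eq:e2} and Minkowski's inequality give \eqref{eq:average}.

\subsection{Step 4: The bias and conclusion}
We check that $(\bar w,\bar c)$ is almost self-consistent. Let $g^N_t:=(\widetilde Z_t^{\hat\mu})_\#\hat\mu$, so that $\bar w(t)=\E\,U[g_t^N]$. Fix $x$ and write $J=J[g^N_t](x)$, $R=R[g_t^N](x)$. By \eqref{eq:lip} and the Efron--Stein inequality, $\operatorname{Var}J\le Ce^{-2\lambda t}/N$ and $\operatorname{Var}R\le C/N$. Taylor's formula for $\Theta$ gives
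\[
\big|\bar w(t,x)-U[\E g^N_t](x)\big|\le|\operatorname{Cov}(J,\Theta(R))|+|\E J|\,|\E\Theta(R)-\Theta(\E R)|\le Ce^{-\lambda t}/N.
\]
By exchangeability, $P^1_t=\E[(\widetilde Z_t^{\hat\mu})_\#\mu^N]$. This differs from $\E g_t^N$ by at most $C\PP(G_N^c)$ in total variation. Using \eqref{eq:U}, and then \eqref{eq:cavity} and \eqref{eq:average} with $k=1$, we obtain
\[
\|\bar w(t)-U[\bar g_t]\|_B\le Ce^{-\lambda t}/N+Ce^{-\alpha t}\,\mathsf W_t(P_t^1,\bar g_t)\le C\Delta_1e^{-\alpha t}.
\]
Lemma \ref{lem:stab}, with $\mu=f$ and exponent $\alpha/2$, gives $|Z_t^{\bar w,\bar c}-Z^f_t|\le C\Delta_1$ on $K$. Hence
\[
\W_2(\bar g_t^{\otimes k},\widetilde f_t^{\otimes k})\le C\sqrt k\,\Delta_1\le C\Delta_k.
\]
Together with \eqref{eq:cavity} and \eqref{eq:average}, this proves the theorem.\qed

\section{The lower bound: proof of Theorem \ref{thm2}}\label{sec5}

Since \eqref{H} is strict, it also holds for the closure of some smooth bounded open neighbourhood $\Omega$ of $\supp f$. From now on $K:=\overline\Omega$. This does not change $\sigma$. The preceding sections remain valid, because $K=\supp f$ was used only to bound the denominators from below, and \eqref{eq:apriori} now does that.

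We keep $\mathbf v_\infty=0$, and write $v^1$ for the component of $v$ along the first basis vector $e_1$. We shall use $\Err_{1,N}\le\Err_{k,N}$ and the elementary bound
\begin{equation}\label{eq:dual}
\big|\,\|\Psi\|_{L^2(\widetilde F^N_{k,t})}-\|\Psi\|_{L^2(\widetilde f_t^{\otimes k})}\big|\le\Lip(\Psi)\,\Err_{k,N}.
\end{equation}

\subsection{Step 1: The bound $k/N$}
We show that recentring creates a negative pair correlation at $t=0$.

Let $\mathcal H:=H^{d+3}(\Omega)$, an algebra embedded in $C^2(K)$. As $\varphi$ is smooth, the right-hand side of \eqref{eq:lag} is a smooth map from $\mathcal H^{2d}\times\mathcal H^*$ to $\mathcal H^{2d}$ wherever the denominator is positive. Fix $z_0=(x_0,v_0)\in\supp f$ and $T>0$. By smooth dependence of differential equations on parameters, $\Phi(\mu):=V_T^\mu(z_0)\cdot e_1$ is smooth near $f$ in $\mathcal H^*$; this kind of expansion goes back to \cite{BH}. Thus there is $h\in\mathcal H$ with $\int h\dd f=0$ such that, for probability measures $\mu$ near $f$,
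\begin{equation}\label{eq:exp}
\Phi(\mu)-\Phi(f)=\int h\dd\mu+O_T\big(\|\mu-f\|_{\mathcal H^*}^2\big).
\end{equation}
Extend $h$ to a bounded Lipschitz function on $\R^{2d}$.

If $\mu$ is the translate of $f$ by $se_1$ in velocity, then $\Phi(\mu)=s+V^f_T(x_0,v_0-se_1)\cdot e_1$. Differentiate at $s=0$, use Lemma \ref{lem:flow}(1), and integrate by parts as in the Cram\'er--Rao inequality:
\[
1-Ce^{-\lambda_1T}\le\int\partial_{v^1}h\dd f\le2\|h\|_{L^2(f)}\|\nabla\sqrt f\|_{L^2}.
\]
So $\|h\|_{L^2(f)}^2\ge c_0>0$ for all large $T$, with $c_0$ independent of $T$.

Let $\nu$ be the empirical measure of the points $\widetilde Z_i(0)$. Outside an exponentially unlikely event, $\nu$ is the translate of $\mu^N$ by $-c^N$, is supported in $K$, and lies in the range of \eqref{eq:exp}. There $\|\nu-f\|_{\mathcal H^*}\le\|\mu^N-f\|_{\mathcal H^*}+C|c^N|$. The right-hand side is $O(N^{-1/2})$ in $L^4(\PP)$, by \eqref{eq:MC} and because $\mathcal H^*$ is a Hilbert space. Also $\Phi(\nu)=V_T^{u^N,0}(z_0)\cdot e_1$ there. By Lemma \ref{lem:flow}(1), \eqref{eq:MC} and \eqref{eq:exp},
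\[
\E\,h(\widetilde Z_1(0))^2+(N-1)\,\E\big[h(\widetilde Z_1(0))h(\widetilde Z_2(0))\big]=N\,\E\Big(\int h\dd\nu\Big)^2\le Ce^{-2\lambda T}+o(1),
\]
with $C$ independent of $T$. Fix $T$ so large that $Ce^{-2\lambda T}\le c_0/2$. The first term on the left is $\|h\|^2_{L^2(f)}+O(\Err_{1,N})$, and $\Err_{1,N}\to0$. Hence the pair expectation is at most $-c_0/(4N)$ for large $N$.

For $\Psi:=k^{-1/2}\sum_{i\le k}h(z_i)$ it follows that
\[
\|\Psi\|^2_{L^2(f^{\otimes k})}-\|\Psi\|^2_{L^2(\widetilde F^N_{k,0})}\ge\frac{c_0(k-1)}{4N}-C\Err_{1,N}.
\]
By \eqref{eq:dual}, the left-hand side is at most $2\|h\|_{L^2(f)}\Lip(h)\,\Err_{k,N}$. This proves part (1).

\subsection{Step 2: The kinetic solution lies in a thin layer}
From now on $\sigma>0$ and $\ell:=1-\sigma$. We claim that, for large $t$,
\begin{equation}\label{eq:layer}
|v-v'|\le C_1e^{-\lambda_1t}|x-x'|+C_1e^{-t}\qquad\text{for }(x,v),(x',v')\in\supp\widetilde f_t.
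\end{equation}
Let $(\delta X,\delta V)$ be the difference of two kinetic trajectories. Put
\[
p(s):=e^{-\lambda_1s}|\delta X(t)|+e^{-s},\qquad\Lambda:=\max_{T_0\le s\le t}\frac{|\delta V(s)|}{p(s)}.
\]
Then $|\delta X(s)|\le|\delta X(t)|+\Lambda p(s)/\lambda_1$ on $[T_0,t]$. Since $e^sp(s)$ is non-decreasing, variation of constants in \eqref{eq:test} from time $T_0$ gives $\Lambda\le C(T_0)+L\lambda_1^{-2}e^{-\lambda_1T_0}\Lambda$. Fixing $T_0$ large proves \eqref{eq:layer}.

The function
\[
\Gamma_t(x):=\min\big\{v'\cdot e_1+C_1e^{-\lambda_1t}|x-x'|:(x',v')\in\supp\widetilde f_t\big\}
\]
is $C_1e^{-\lambda_1t}$-Lipschitz and is $O(e^{-\lambda_1t})$ on bounded sets. By \eqref{eq:layer}, $|v^1-\Gamma_t(x)|\le C_1e^{-t}$ on $\supp\widetilde f_t$.

Let $\psi\ne0$ satisfy $A\psi=\sigma\psi$, and put $b(x):=\int\varphi(x-X_\infty)\psi\dd f$. Then $b\circ X_\infty=\sigma D\psi$. In particular $\psi$ is Lipschitz and $\int b\circ X_\infty\dd f=0$. Define
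\[
q_t(x,v):=b(x)\big(v^1-\Gamma_t(x)\big),\qquad\mathcal Q_t:=\frac1N\sum_{i=1}^Nq_t(\widetilde Z_i(t))-\int q_t\dd\widetilde f_t.
\]
Apply \eqref{eq:dual} to $\Psi:=k^{-1/2}\sum_{i\le k}(q_t(z_i)-\int q_t\dd\widetilde f_t)$. All trajectories lie in a fixed ball, on which $q_t$ is Lipschitz uniformly in $t$. The norm of $\Psi$ in $L^2(\widetilde f_t^{\otimes k})$ is at most $Ce^{-t}$. By exchangeability and averaging over the $k$-element subsets, its norm in $L^2(\widetilde F^N_{k,t})$ is at least $\sqrt k\|\mathcal Q_t\|_2$. Therefore
\begin{equation}\label{eq:low}
\sqrt k\,\|\mathcal Q_t\|_2\le C\Err_{k,N}+Ce^{-t}.
\end{equation}

\subsection{Step 3: An undetectable perturbation}
We bound $\mathcal Q_t$ from below by Le Cam's two-point method \cite{LC}. We construct two configurations with almost the same law and different values of $\mathcal Q_t$. Put
\[
h_N:=N^{-1/2-\varepsilon},\qquad T:=a\log N,\qquad p_0:=\frac1{2d+3},
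\]
where $a>0$ is chosen below. We work on the event $\W_1(\mu^N,f)\le N^{-p_0}$, whose probability tends to $1$ by \eqref{eq:W1}.

Write \eqref{eq:lag} as $\dot Z=\mathcal F(Z,\mu)$. The maps $Z^f_s$ are uniformly Lipschitz. Hence the derivative $\partial_Z\mathcal F(Z^f_s,f)$ is bounded on the space of Lipschitz functions on $K$, uniformly in $s$. Solve backwards in time
\[
\dot\zeta_s=\partial_Z\mathcal F(Z_s^f,f)\zeta_s,\qquad\zeta_T=(0,\psi e_1).
\]
Then $\|\zeta_s\|_\infty+\Lip\zeta_s\le Ce^{CT}$ on $[0,T]$. Extend $\zeta_0$ to $\R^{2d}$ with a bound of the same form, and set $z_i':=z_i+h_N\zeta_0(z_i)$.

Let $\delta Z_i(s)$ be the particle solution starting from $(z'_i)$ minus the one starting from $(z_i)$. Label both by the points $z_i$. At these points, Taylor's formula gives
\begin{align*}
\frac{\mathrm d}{\mathrm ds}(\delta Z-h_N\zeta)={}&\partial_Z\mathcal F(Z^{\mu^N},\mu^N)(\delta Z-h_N\zeta)+O(\|\delta Z\|_\infty^2)\\
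&+h_N\big[\partial_Z\mathcal F(Z^{\mu^N},\mu^N)-\partial_Z\mathcal F(Z^f,f)\big]\zeta.
\end{align*}
On $[0,T]$ we have $\|\delta Z\|_\infty\le Ch_Ne^{CT}$. The last term is at most $Ch_Ne^{CT}\W_1(\mu^N,f)$, by \eqref{eq:lip} and the Lipschitz bound on $\zeta$. Gr\"onwall's lemma yields
\begin{equation}\label{eq:atT}
\max_i\big|\delta Z_i(T)-h_N(0,\psi(z_i)e_1)\big|\le Ch_Ne^{C_0T}(h_N+N^{-p_0}).
\end{equation}
We take $C_0\ge1$ larger than all the growth rates in this step. It depends only on $\varphi$, $f$ and $K$, and not on $\lambda_1$. Fix $a<\min\{\varepsilon,p_0\}/C_0$. Then $z_i'\in K$ for large $N$, the right-hand side of \eqref{eq:atT} is $o(h_N)$, and $N^{-p_0}\le e^{-T}$.

Let $f'$ be the density of $z_1'$. A change of variables gives
\[
\|\sqrt{f'}-\sqrt f\|_{L^2}\le Ch_N\big(\|\zeta_0\|_\infty\|\nabla\sqrt f\|_{L^2}+\Lip\zeta_0\big)=o(N^{-1/2}).
\]
By subadditivity of the squared Hellinger distance,
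\begin{equation}\label{eq:TV}
\|f'^{\otimes N}-f^{\otimes N}\|_{\mathrm{TV}}\to0.
\end{equation}

\subsection{Step 4: Persistence of the slow mode}
Define $t>T$ by $e^{-\sigma(t-T)}=\sqrt k\,h_N$. Then $t\le a'\log N$, where $a':=a+(\frac12+\varepsilon)/\sigma$. Choose $\lambda_1$ so close to $\ell$ that $(\ell-\lambda_1)a'<\lambda_1a$. Then, uniformly in $k$,
\begin{equation}\label{eq:small}
e^{-\lambda_1T}(1+t)^2e^{(\ell-\lambda_1)t}\to0.
\end{equation}

For large $N$, both empirical measures lie in $\mathcal U$. Let $A_s$ be the stochastic matrix of the unperturbed particle system. Then
\[
\delta\dot V=(A_s-I)\delta V+\mathsf S_s,\qquad\|\mathsf S_s\|_\infty\le Ce^{-\lambda_1s}\osc\delta X(s).
\]
We repeat the proof of Lemma \ref{lem:stab} from time $T$, where $|\delta Z_i(T)|\le Ch_N$. Gr\"onwall's lemma gives $\osc\delta X(s)\le Ch_N$, and then \eqref{eq:gap} gives $\osc\delta V(s)\le Ch_N(1+s)e^{-\lambda_1(s-T)}$.

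Let $\delta c$ be the difference of the two consensus velocities, and put $\delta\widetilde V:=\delta V-\delta c$ and $\delta\widetilde X:=\delta X-s\,\delta c$. Integrating $\delta\dot V$ from infinity, we obtain for $s\ge T$
\begin{equation}\label{eq:diff}
\begin{gathered}
|\delta\widetilde V_i(s)|\le Ch_N(1+s)e^{-\lambda_1(s-T)},\\
|\delta c|\le Ch_N(1+T),\qquad|\delta\widetilde X_i(s)|\le Ch_N(1+T)^2.
\end{gathered}
\end{equation}

Consider the component along the slow mode,
\[
\mathcal L(s):=\frac1N\sum_ib(X_\infty(z_i))\,\delta\widetilde V_i(s)\cdot e_1.
\]
By \eqref{eq:atT}, \eqref{eq:diff} and $\int b\circ X_\infty\dd f=0$, we have $\mathcal L(T)=h_N(c_1+o(1))$, where $c_1:=\sigma\int D\psi^2\dd f>0$.

For $s\ge T$, \eqref{eq:lip} gives $|\widetilde X_i(s)-X_\infty(z_i)|\le Ce^{-\lambda_1T}$. Since $b\circ X_\infty=\sigma D\psi$, for each $j$,
\begin{align*}
\sum_ib(X_\infty(z_i))(A_s)_{ij}&=\sigma\int\varphi(X_\infty(z)-X_\infty(z_j))\psi(z)\dd f(z)+O(e^{-\lambda_1T})\\
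&=\sigma\,b(X_\infty(z_j))+O(e^{-\lambda_1T}).
\end{align*}
As $\delta\widetilde V$ solves the same equation as $\delta V$, it follows that
\[
|\dot{\mathcal L}+\ell\mathcal L|\le Ch_Ne^{-\lambda_1T}(1+s)e^{-\lambda_1(s-T)}.
\]
By \eqref{eq:small}, $\mathcal L(t)=h_Ne^{-\ell(t-T)}(c_1+o(1))$.

Let $\mathcal Q'_t$ be the value of $\mathcal Q_t$ for the configuration $(z_i')$. The bounds on $\Gamma_t$, together with \eqref{eq:diff} and \eqref{eq:small}, give
\[
\mathcal Q'_t-\mathcal Q_t=\mathcal L(t)+O\big(e^{-\lambda_1T}\|\delta\widetilde V(t)\|_\infty+e^{-\lambda_1t}\|\delta\widetilde X(t)\|_\infty\big)=h_Ne^{-\ell(t-T)}(c_1+o(1)).
\]
So, with probability tending to $1$, at least one of $|\mathcal Q_t|$ and $|\mathcal Q_t'|$ exceeds $\frac13c_1h_Ne^{-\ell(t-T)}$. By \eqref{eq:TV}, $|\mathcal Q_t|$ does so with probability at least $\frac12-o(1)$. Hence
\[
\sqrt k\,\|\mathcal Q_t\|_2\ge c\sqrt k\,h_Ne^{-\ell(t-T)}=c\,e^{-(t-T)}.
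\]
Since $T\to\infty$, the term $Ce^{-t}$ in \eqref{eq:low} is negligible, and
\[
\Err_{k,N}\ge c\,e^{-(t-T)}=c\,(k/N)^{1/(2\sigma)}N^{-\varepsilon/\sigma}.
\]
As $\varepsilon>0$ is arbitrary, this proves part (2). The last assertion of the theorem follows by combining parts (1) and (2) with Theorem \ref{thm1}.\qed

\appendix
\section{Rough data: proof of Proposition \ref{prop}}\label{app}

Put $m:=(1-\sigma_0)/(1+\sigma_0)$. Let $\varphi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $m$ on $[2,\infty)$. Take $f=\rho\otimes g$. Here $\sqrt\rho$ is smooth, and $\rho$ gives mass $\frac12$ to each of the balls of radius $\frac14$ centred at $\pm2e_1$. The measure $g=g_1\otimes g'$ is even and supported in $\{|v|\le m/4\}$. Its first factor is supported in a small interval $[-r,r]$, and $\sqrt{g'}$ is smooth on $\R^{d-1}$.

The velocity diameter is at most $\frac m2e^{-mt}$, so relative positions change by at most $\frac12$. Thus $\varphi$ equals $1$ within each group and $m$ between the groups, at all times and for every configuration. The kinetic solution is $V_t^f=e^{-t}v$. The operator $A$ reduces to the matrix $\frac1{1+m}\left(\begin{smallmatrix}1&m\\m&1\end{smallmatrix}\right)$, so $\sigma=\sigma_0$. A smooth $g_1$ gives part (1).

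In the particle system the weights are constant in time. By reversibility, $\mathbf V^N_\infty=\sum_j\pi_jv_j$, where the probability vector $\pi_j\propto\sum_l\varphi(x_j-x_l)$ depends only on the initial positions and satisfies $m\le N\pi_j\le1/m$. Let $h:=N^{-1/2}$. By the Berry--Esseen theorem, conditionally on the positions and on $v_1$, the event $-\mathbf V^N_\infty\cdot e_1\in[2h,3h]$ has probability at least $c>0$ for large $N$.

Suppose that $S\subset\R$ and that $S+[2h,3h]$ is at distance at least $h$ from $\supp g_1$. Any coupling must move each agent back to the support of $f$. Looking at $t=0$, we obtain
\begin{equation}\label{eq:rough}
\Err_{k,N}^2\ge c\,k\,h^2\,g_1(S).
\end{equation}

For part (2), take $g_1=\frac12(\delta_r+\delta_{-r})$ if $\theta=0$, and $g_1(s)\propto(r^2-s^2)^{2\theta-1}\mathbf 1_{|s|<r}$ if $0<\theta<1$. The latter is $\theta$-regular, because for small $y$
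\[
\|\sqrt{g_1}(\cdot+y)-\sqrt{g_1}\|_{L^2}^2\le C|y|^{2\theta}+Cy^2\int_{|y|}^rs^{2\theta-3}\dd s\le C|y|^{2\theta}.
\]
For $S=[r-h,r]$ we have $g_1(S)\ge ch^{2\theta}$, and \eqref{eq:rough} gives the claim.

For part (3), choose disjoint intervals $I_j\subset(0,r)$ of length $j^{-2}$, for $j\ge j_0$. Pack $I_j$ with cells of length $6h_j$, where $h_j:=2^{-j}$. In a cell with left endpoint $s_0$, place the bump $j^{-1}h_j\chi((s-s_0)/h_j)$, where $0\le\chi\in C_{\mathrm c}^\infty(0,1)$ is fixed and nonzero. Let $g_1$ be the normalized even extension of the sum of these bumps. It belongs to $C_{\mathrm c}^1$, since the bumps have disjoint supports and slopes $O(1/j)$.

For $N=4^j$, let $S$ be the union of the supports of the bumps in $I_j$. Then $h=h_j$ and $g_1(S)\ge cj^{-3}h_j$. By \eqref{eq:rough}, $\Err_{1,N}^2\ge cN^{-3/2}(\log N)^{-3}$.\qed

\end{document}
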